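\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[The Hilbert function of the rational points]
{The Hilbert function of the rational points of a variety over a finite field}
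\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq \PP^N$ be a geometrically integral projective variety of dimension $n$ over a finite field. We prove that the Hilbert function of $X(\FF_q)$, that is, the dimension of the Reed-Muller type codes on $X$, has the form $H_q(m)=q^n\Phi(m/q)+O(q^{n-1/2})$ uniformly in $m$. Here $\Phi$ is a continuous function of Hilbert-Kunz type attached to a general point of $X$, and the error term is optimal. We deduce the asymptotic range of validity of the finite field Nullstellensatz on $X$ and the growth of the regularity index of $X(\FF_q)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraic closure of $\FF_p$ and let $X\subseteq\PP^N_k$ be an integral projective variety of dimension $n\geq 1$ and degree $d$, with homogeneous coordinate ring $R$. If $X$ is defined over $\FF_q$, we write $H_q(m)$ for the number of independent conditions which the finite set $X(\FF_q)$ imposes on forms of degree $m$. This is the Hilbert function of $X(\FF_q)$. It is also the dimension of the Reed-Muller type code of degree $m$ on $X$, see \cite{little}, \cite{jaramillo}.

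Two degrees stand out. The first is the least degree $a(q)$ of a form which vanishes on $X(\FF_q)$ but not on $X$. In the terminology of Ballico and Cossidente \cite{ballicocossidente}, $X$ satisfies the finite field Nullstellensatz in degree $m$ exactly when $m<a(q)$, and then $H_q(m)=\dim R_m$. The second is the regularity index $\reg X(\FF_q)$, the least $m$ with $H_q(m)=\#X(\FF_q)$. The problem is to find these two degrees and the values of $H_q$ between them.

Answers are known for special varieties. For smooth curves one has the theorem of Riemann-Roch. Projective space was treated by S{\o}rensen \cite{sorensen}, and toric codes by Ruano \cite{ruano}. The Nullstellensatz is studied in \cite{ballicocossidente} for Veronese and Segre varieties, rational normal scrolls and curves. For an arbitrary variety one can compute the vanishing ideal for each single $q$ (see \cite{jaramillo}), and there are elementary bounds such as
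$$ q/d-O(q^{1/2})\leq a(q)\leq q+1 \quad\text{and}\quad \reg X(\FF_q)\leq N(q-1)+1\, .$$
The general estimates for the dimension of the codes, for example those of Couvreur, Lebacque and Perret for surfaces \cite{clp}, concern the range $m<a(q)$. To our knowledge the leading term of $H_q(m)$ beyond this range was unknown for arbitrary varieties of dimension $n\geq 2$, as was the existence of $\lim a(q)/q$.

We solve the asymptotic problem, with $X$ fixed and $q\to\infty$, for every variety. No smoothness or normality is assumed.

\begin{theoremintro}\label{mainintro}
There is a continuous nondecreasing function $\Phi=\Phi_X$ from $[0,\infty)$ onto $[0,1]$, depending only on the graded $k$-algebra $R$, such that the following hold as $\FF_q$ runs through the finite fields of definition of $X$.
\begin{enumerate}
\item[(i)] Uniformly in $m\geq 0$ we have
$$H_q(m)=q^n\,\Phi(m/q)+O(q^{n-1/2})\, .$$
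\item[(ii)] If $\tau$ is the largest $t$ with $\Phi(t)=dt^n/n!$, then
$$a(q)=\tau q+O(q^{1-1/(2n)})\, .$$
\item[(iii)] For a subvariety $Y\subseteq X$ of positive dimension let $\rho(Y)$ be the least $t$ with $\Phi_Y(t)=1$. Let $\rho_q$ be the supremum of $\rho(Y)$ over those $Y$ which are defined over $\FF_q$. Then
$$\reg X(\FF_q)=\rho_q\, q+o(q)\, ,$$
and $e\mapsto\rho_{p^e}$ is a uniform limit of periodic functions.
\end{enumerate}
\end{theoremintro}

The exponent in (i) cannot be lowered (Remark \ref{sharp}), and the coefficient in (iii) may really oscillate (Remark \ref{oscillate}).

We describe the function $\Phi$ and the course of the proof. Replace the roughly $q^n$ rational points by a single general point $x$, thickened by the Frobenius power $\fom_x^{[q]}$ of its maximal ideal. The resulting scheme has length $q^n$, and its Hilbert function is
$$J_q(m)=\rk\big(R_m\longrightarrow \cO_{X,x}/\fom_x^{[q]}\big)\, .$$
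The sets $X(\FF_q)$ for consecutive $q$ are hard to compare, but the functions $J_q$ and $J_{pq}$ are related by the Frobenius. Monsky's argument for the existence of the Hilbert-Kunz multiplicity \cite{monsky}, applied degree by degree as for Trivedi's density function \cite{trivedi}, shows that $q^{-n}J_q(\lfloor tq\rfloor)$ converges (section \ref{ranksection}). The limit is $\Phi(t)$. The number $1/\rho(X)$ is the generic value of the Frobenius-Seshadri constant of Musta\c{t}\u{a} and Schwede \cite{mustataschwede}. The central result is then the following comparison (Theorem \ref{comparison}).

\begin{theoremintro}\label{comparisonintro}
Uniformly in $m$ we have $H_q(m)=J_q(m)+O(q^{n-1/2})$.
\end{theoremintro}

To prove it we compute in two ways the dimension of the space of functions
$$\sum_i s_i\,a_i^q\, ,\qquad \deg s_i\leq m\, ,\quad \deg a_i\leq \ell=\lceil \sqrt q\,\rceil\, .$$
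These are the auxiliary functions of Stepanov's method in the form given by Bombieri \cite{bombieri}. Linear algebra over the field of $q$-th powers shows that the dimension is about $J_q(m)\dim R_\ell$. On the other hand we may sort the functions by their leading Taylor coefficients at all rational points simultaneously. This is the way dimensions are counted in the theory of Okounkov bodies \cite{lazarsfeldmustata}. There are $\dim R_\ell$ distinguished exponents (section \ref{diagonalsection}), an analogue of the generic order sequence used by St\"ohr and Voloch \cite{stoehrvoloch}, and on average each of them contributes about $H_q(m)$. The contribution of all other exponents increases with $m$. For large $m$ it is small by the Lang-Weil estimate, so it is small for every $m$ (section \ref{pointsection}).

Parts (ii) and (iii) of Theorem \ref{mainintro} are proved in sections \ref{nullsection} and \ref{regsection}. In section \ref{scrollsection} we compute $\Phi$ for scrolls over curves of arbitrary genus in terms of the strong Harder-Narasimhan filtration.

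\section{The Frobenius rank function}\label{ranksection}

The following notation is used throughout. A variety is an integral closed subscheme of $\PP^N_k$, and $q$ is a power of $p$. A variety is defined over $\FF_q$ if its ideal has generators with coefficients in $\FF_q$. Equivalently, it is mapped onto itself when all coordinates are raised to the $q$-th power. The constants $c_0,c_1,c_2$ and the constants in $O$-terms do not depend on $q$ or $m$.

Let $K$ be the function field of $X$. We number the homogeneous coordinates $X_0,\ldots,X_N$ in such a way that $X_0\neq 0$ in $R$ and that, with $x_i=X_i/X_0\in K$, the differentials $dx_1,\ldots,dx_n$ form a basis of $\Omega_{K/k}$. Then $x_1,\ldots,x_n$ is a separating transcendence basis, and the monomials
\begin{equation}\label{pbasis}
x_1^{b_1}\cdots x_n^{b_n}\, ,\qquad 0\leq b_i<q\, ,
\end{equation}
form a basis of $K$ over $K^q$.

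Put $A=k[x_1,\ldots,x_N]\subset K$ and let $V_m\subset A$ be the span of the monomials of degree at most $m$. Then $V_m\cong R_m$. For $m\geq 1$ the function $v(m)=\dim V_m$ satisfies
\begin{equation}\label{hilbert}
v(m)=\frac{d\,m^n}{n!}+O(m^{n-1}),\quad v(m)-v(m-1)=O(m^{n-1}),\quad v(m)\geq \frac{m^n}{n!}.
\end{equation}
For $k$-subspaces $V,W\subseteq K$ we write $VW$ for the span of all products, and $V^q=\{s^q: s\in V\}$. Since $k$ is perfect, $V^q$ is a $k$-subspace of the same dimension as $V$.

\begin{definition}
The Frobenius rank function of $X$ is
$$J_q(m)=\dim_{K^q}\,(K^qV_m)\, .$$
\end{definition}

This agrees with the description in the introduction and shows that $J_q$ depends only on $R$.

\begin{lemma}\label{jets}
At every smooth point $x\in X(k)$ the map $R_m\to\cO_X(m)_x/\fom_x^{[q]}\cO_X(m)_x$ has rank at most $J_q(m)$. Equality holds on a dense open subset.
\end{lemma}
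\begin{proof}
On the smooth locus, $R_m\otimes_k\cO_X^q\to\cO_X(m)$ is a homomorphism of locally free modules over the sheaf $\cO_X^q$ of $q$-th powers. Its generic rank is $J_q(m)$, and its fiber at $x$ is the given map.
\end{proof}

\begin{lemma}\label{basic}
Let $m,j\geq 0$.
\begin{enumerate}
\item[(i)] We have $J_q(m)\leq q^n$, with equality for $m\geq nq$. For $j<q$ we have $J_q(j)\geq j^n/n!$.
\item[(ii)] The function $v(m)-J_q(m)$ is nonnegative and nondecreasing in $m$, and $0\leq J_q(m+j)-J_q(m)=O(jq^{n-1})$.
\item[(iii)] If $J_q(m)+J_q(j)>q^n$, then $J_q(m+j)=q^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the basis (\ref{pbasis}). Clearly $0\leq J_q(m)-J_q(m-1)\leq v(m)-v(m-1)$, and the middle term vanishes for $m>nq$. With (\ref{hilbert}) this gives (ii).

For (iii) suppose that $J_q(m+j)<q^n$. Then some nonzero $K^q$-linear form $\lambda$ on $K$ vanishes on $V_{m+j}$. The bilinear form $(s,s')\mapsto\lambda(ss')$ is nondegenerate because $K$ is a field. The subspaces $K^qV_m$ and $K^qV_j$ are orthogonal, so their dimensions add up to at most $q^n$.
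\end{proof}

\begin{proposition}\label{density}
There is a nondecreasing Lipschitz function $\Phi:[0,\infty)\to[0,1]$ such that, uniformly in $m$,
$$J_q(m)=q^n\,\Phi(m/q)+O(q^{n-1})\, .$$
It satisfies $\Phi(0)=0$ and $\Phi(t)=1$ for $t\geq n$.
\end{proposition}
\begin{proof}
Let $x^b$ run through the basis (\ref{pbasis}) of $K$ over $K^p$. If elements $s_i\in V_m$ are linearly independent over $K^q$, then the products $x^bs_i^p$ are linearly independent over $K^{pq}$. Hence
$$J_{pq}(pm+pn)\geq p^nJ_q(m)\, .$$

Conversely, a monomial in $x_1,\ldots,x_N$ of degree at most $pm$ has the form $u^py$, where $u\in V_m$ and $y$ is one of the finitely many monomials with all exponents less than $p$. Write these as $y=\sum_b x^b(w_{y,b}/w)^p$ with a common denominator $w\neq 0$, and choose $c_0$ such that all $w_{y,b}$ lie in $V_{c_0}$. Then $w^pV_{pm}\subseteq\sum_b x^bV_{m+c_0}^p$, and therefore
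$$J_{pq}(pm)\leq p^nJ_q(m+c_0)\, .$$

By Lemma \ref{basic}(ii) the two inequalities give $J_{pq}(pm)=p^nJ_q(m)+O(q^{n-1})$. So the functions $\Phi_q(t)=q^{-n}J_q(\lfloor tq\rfloor)$ satisfy $\Phi_{pq}-\Phi_q=O(1/q)$ uniformly in $t$. They converge to a function $\Phi$ with $\Phi-\Phi_q=O(1/q)$. The other assertions follow from Lemma \ref{basic} and $J_q(0)=1$.
\end{proof}

By Lemma \ref{basic}(ii) the continuous function
$$\Psi(t)=\frac{d\,t^n}{n!}-\Phi(t)$$
is nonnegative and nondecreasing. It vanishes at $0$ and is unbounded.

\begin{definition}
We put $\tau(X)=\max\{t:\Psi(t)=0\}$ and $\rho(X)=\min\{t:\Phi(t)=1\}$.
\end{definition}

Thus $\tau(X)\leq (n!/d)^{1/n}\leq\rho(X)\leq n$. Beyond $\rho(X)$ the error term in Proposition \ref{density} disappears.

\begin{lemma}\label{span}
If $t>\rho(X)$, then $J_q(\lfloor tq\rfloor)=q^n$ for $q\gg0$.
\end{lemma}
\begin{proof}
Write $\rho=\rho(X)$. We may assume $t-\rho<1$. Put $m=\lfloor\rho q\rfloor$ and $j=\lfloor(t-\rho)q\rfloor$. Then $J_q(m)=q^n-O(q^{n-1})$ and $J_q(j)\geq j^n/n!$. So Lemma \ref{basic}(iii) applies for $q\gg 0$.
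\end{proof}

\begin{remark}
The Frobenius-Seshadri constant $\epsilon_F(x)$ of $\cO_X(1)$ at a smooth point $x$ is the supremum of $(q-1)/m$ over all pairs $(q,m)$ for which $H^0(X,\cO_X(m))$ maps onto $\cO_{X,x}/\fom_x^{[q]}$, see \cite{mustataschwede}. We have
$$1/\rho(X)=\sup_x\epsilon_F(x)\, .$$
The inequality $\leq$ follows from Lemmas \ref{jets} and \ref{span}. Conversely, if $(q,m)$ is such a pair, then so is $(q^r,m(q^r-1)/(q-1))$ for every $r\geq1$ by \cite[Lemma 2.5]{mustataschwede}. Since $R_j=H^0(X,\cO_X(j))$ for $j\gg0$, this gives $\Phi(m/(q-1))=1$.
\end{remark}

\section{Leading coefficients along the diagonal}\label{diagonalsection}

Since $K$ is separable over $k(x_1,\ldots,x_n)$, the ideal of the affine part of $X$ contains polynomials $f_1,\ldots,f_{N-n}$ such that
$$h=\det\big(\partial f_i/\partial x_j\big)_{1\leq i\leq N-n,\ n<j\leq N}$$
is nonzero in $A$. We choose them with coefficients in the smallest field of definition of $X$, and we put $h=1$ if $N=n$. Let $B=A[1/h]$ and $U=\operatorname{Spec}B\subseteq X$. The scheme given by $f_1=\ldots=f_{N-n}=0$, $h\neq 0$ is \'etale over affine $n$-space, and $U$ is one of its connected components. So $B$ is \'etale over $k[x_1,\ldots,x_n]$.

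Hence there is a unique homomorphism of $k$-algebras
$$T:B\longrightarrow B[[t_1,\ldots,t_n]]\, ,\qquad T(s)=\sum_{\alpha\in\NN^n}D_\alpha(s)\,t^\alpha\, ,$$
with $D_0(s)=s$ and $T(x_i)=x_i+t_i$ for $i\leq n$. The $D_\alpha$ are the Hasse derivatives. For $z\in U(k)$ the series $T_z(s)=\sum D_\alpha(s)(z)\,t^\alpha$ is the expansion of $s$ in the local parameters $t_i=x_i-x_i(z)$. In particular $T_z$ is injective. Moreover
\begin{equation}\label{taylor}
T_z(s)(t+u)=\sum_\alpha T_z(D_\alpha s)(t)\,u^\alpha\quad\text{in } k[[t,u]]\, ,
\end{equation}
because both sides are $k$-algebra homomorphisms which lift evaluation at $z$ and agree on $x_1,\ldots,x_n$.

We need to know that differentiation costs only linearly in the order.

\begin{lemma}\label{derivatives}
There is a constant $c_1$ such that the spaces $B_r=h^{-r}V_{c_1r}$ increase with $r$ and such that $D_\alpha(V_m)\subseteq V_mB_{2|\alpha|}$ for all $m$ and $\alpha$.
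\end{lemma}
\begin{proof}
Expand the identities $f_i(T(x_1),\ldots,T(x_N))=0$ in powers of the differences $T(x_j)-x_j$. Take the coefficient of $t^\alpha$ and solve for the $D_\alpha(x_j)$, $j>n$, by Cramer's rule. For a suitable $c_1$ with $h\in V_{c_1}$ we find the following. If $|\alpha|=1$, then $hD_\alpha(x_j)\in V_{c_1}$. If $|\alpha|\geq2$, then $hD_\alpha(x_j)$ is a combination, with coefficients in $V_{c_1}$, of products
$$D_{\alpha_1}(x_{j_1})\cdots D_{\alpha_b}(x_{j_b})\, ,\qquad b\geq 2\, ,\quad \alpha_i\neq0\, ,\quad \alpha_1+\ldots+\alpha_b=\alpha\, .$$

We have $B_r\subseteq B_{r+1}$ and $B_rB_s\subseteq B_{r+s}$. We claim that $D_\alpha(x_j)\in B_{2|\alpha|-1}$ for all $j$ and all $\alpha\neq 0$. This is clear for $j\leq n$ and for $|\alpha|=1$. By induction on $|\alpha|$ the products above lie in $B_{2|\alpha|-2}$, so that $D_\alpha(x_j)\in B_1B_{2|\alpha|-2}$. This proves the claim, and the lemma follows from the Leibniz rule.
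\end{proof}

Fix an integer $\ell\geq 1$ and put
$$W(m)=V_{m+\ell}B_{2d\ell}=h^{-2d\ell}\,V_{m+c_2\ell}\, ,\qquad c_2=1+2dc_1\, .$$
By the lemma,
\begin{equation}\label{inW}
V_m\,D_\alpha(V_\ell)\subseteq W(m)\quad\text{and}\quad D_\alpha(V_m)\,V_\ell\subseteq W(m)\qquad\text{for } |\alpha|\leq d\ell\, .
\end{equation}

We order $\NN^n$ first by total degree and then lexicographically. Every exponent has finitely many predecessors. For $G=\sum s_i\otimes a_i\in A\otimes_k V_\ell$ put
$$G_\alpha=\sum_i s_i\,D_\alpha(a_i)\in B\, .$$
These are the Taylor coefficients along the diagonal of $G$, considered as a function on $U\times U$. The leading coefficients with exponent $\alpha$ form the $k$-vector space
$$\Lambda_\alpha(m)=\{G_\alpha:\ G\in V_m\otimes V_\ell\, ,\ G_\beta=0\text{ for all }\beta<\alpha\}\, .$$

\begin{proposition}\label{exponents}
There is a set $\cA\subset\NN^n$ of exactly $v(\ell)$ exponents, all with $|\alpha|\leq d\ell$, such that for every $m$
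$$\sum_{\alpha\in\cA}\dim\Lambda_\alpha(m)=v(m)\,v(\ell)\, .$$
For $\alpha\in\cA$ we have $\Lambda_\alpha(m)\subseteq W(m)$.
\end{proposition}
\begin{proof}
Let $0\neq G=\sum s_i\otimes a_i\in A\otimes V_\ell$ and choose $z\in U(k)$ with $a=\sum s_i(z)a_i\neq0$. The form $X_0^\ell a$ cuts out on $X$ an effective cycle of degree $d\ell$. Its multiplicity at $z$ is at most $d\ell$, so $a$ vanishes at $z$ to order at most $d\ell$. Since $G_\alpha(z)=D_\alpha(a)(z)$, we have $G_\alpha\neq0$ for some $\alpha$ with $|\alpha|\leq d\ell$.

It follows that the maps $D_\alpha|_{V_\ell}$ with $|\alpha|\leq d\ell$ span the $K$-vector space $\Hom_k(V_\ell,K)$, which is dual to $K\otimes_k V_\ell$ and has dimension $v(\ell)$. Let $\cA$ be the set of all $\alpha$ such that $D_\alpha|_{V_\ell}$ is not a $K$-linear combination of the $D_\beta|_{V_\ell}$ with $\beta<\alpha$. Then $\cA$ has $v(\ell)$ elements, and they satisfy $|\alpha|\leq d\ell$.

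For $\alpha\notin\cA$ we have $\Lambda_\alpha(m)=0$. The spaces $\Lambda_\alpha(m)$ are the successive quotients of a finite filtration of $V_m\otimes V_\ell$, which gives the formula. The last statement follows from (\ref{inW}).
\end{proof}

\section{The Hilbert function of the rational points}\label{pointsection}

For a finite set $Z\subset\PP^N(k)$ we denote its Hilbert function by $H_Z$. In this section $X$, and hence also $U$, is defined over $\FF_q$. We put
$$Z=U(\FF_q)\, ,\qquad \ell=\lceil\sqrt q\,\rceil\, ,\qquad M=Nq\, .$$
Then $H_Z(m)$ is the dimension of the space $V_m|_Z$ of restrictions to $Z$. Every function on $\FF_q^N$ is given by a polynomial of degree at most $M$, so $H_Z(m)=\#Z$ for $m\geq M$. The estimate of Lang and Weil \cite{langweil} for the geometrically integral schemes $U$ and $X$ reads
\begin{equation}\label{lw}
\#Z=q^n+O(q^{n-1/2})\, ,\qquad \#X(\FF_q)=q^n+O(q^{n-1/2})\, .
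\end{equation}
We assume that $q$ is so large that $Z\neq\emptyset$ and $d\ell<q$. The space to be studied is
$$S(m)=V_m\,V_\ell^q\subseteq V_{m+\ell q}\, .$$

\begin{lemma}\label{firstcount}
For $0\leq m\leq M$ we have
$$\dim S(m)=v(\ell)\big(J_q(m)+O(q^{n-1/2})\big)\, .$$
\end{lemma}
\begin{proof}
Put $J=J_q(m)$. Choose $s_1,\ldots,s_J\in V_m$ which form a basis of $K^qV_m$ over $K^q$. By Lemma \ref{basic}(i) we can extend them by elements $s_{J+1},\ldots,s_{q^n}\in V_M$ to a basis of $K$. Then we have direct sums
$$\bigoplus_{i\leq J}s_iV_\ell^q\subseteq S(m)\qquad\text{and}\qquad S(m)\oplus\bigoplus_{i>J}s_iV_\ell^q\subseteq V_{(N+\ell)q}\, .$$
Using (\ref{hilbert}) we get
$$0\leq\dim S(m)-v(\ell)J\leq v((N+\ell)q)-q^nv(\ell)=O(\ell^{n-1}q^n)\, .$$
Now divide by $v(\ell)\geq\ell^n/n!$.
\end{proof}

For the second count we use the leading coefficients at the rational points. For $\alpha\in\NN^n$ they form the space
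$$\Gamma_\alpha(m)=\{D_\alpha(s)|_Z:\ s\in S(m)\, ,\ D_\beta(s)|_Z=0\text{ for all }\beta<\alpha\}$$
of $k$-valued functions on $Z$. Since $T_z$ is injective for $z\in Z$, these spaces are the successive quotients of a finite filtration of $S(m)$. Thus
\begin{equation}\label{sumgamma}
\dim S(m)=\sum_{\alpha\in\NN^n}\dim\Gamma_\alpha(m)\, .
\end{equation}
Let $\cA$ be the set from Proposition \ref{exponents}.

\begin{lemma}\label{sandwich}
For $\alpha\in\cA$ we have $\Lambda_\alpha(m)|_Z\subseteq\Gamma_\alpha(m)\subseteq W(m)|_Z$.
\end{lemma}
\begin{proof}
As $X$ is defined over $\FF_q$, there is a homomorphism of $k$-algebras $\phi:A\to A$ with $\phi(x_i)=x_i^q$. It satisfies $\phi(V_\ell)=V_\ell^q$. So $S(m)$ consists of the elements
$$G^\flat=\sum_i s_i\,\phi(a_i)\, ,\qquad G=\sum_i s_i\otimes a_i\in V_m\otimes V_\ell\, .$$
A point $z\in Z$ is fixed by the morphism given by $\phi$, and $\phi(x_i-x_i(z))=(x_i-x_i(z))^q$. Hence $T_z(\phi(a))=T_z(a)(t^q)$, where $t^q=(t_1^q,\ldots,t_n^q)$, and
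\begin{equation}\label{expansion}
T_z(G^\flat)=\sum_i T_z(s_i)(t)\cdot T_z(a_i)(t^q)\, .
\end{equation}

Since $|\alpha|\leq d\ell<q$, only the constant terms of the second factors contribute to the coefficient of $t^\alpha$. Therefore $D_\alpha(G^\flat)$ agrees on $Z$ with $\sum_i D_\alpha(s_i)\,a_i$. This element lies in $W(m)$ by (\ref{inW}), which proves the second inclusion.

For the first inclusion we apply (\ref{taylor}) to $a_i$ with $u=t^q-t$. This turns (\ref{expansion}) into
$$T_z(G^\flat)=\sum_\beta T_z(G_\beta)\,(t^q-t)^\beta\, .$$
The summand with index $\beta$ is divisible by $t^\beta$, and the coefficient of $t^\beta$ in it is $(-1)^{|\beta|}G_\beta(z)$. Suppose that $G_\beta=0$ for all $\beta<\alpha$. Then $D_\beta(G^\flat)|_Z=0$ for all $\beta<\alpha$, and $D_\alpha(G^\flat)|_Z=(-1)^{|\alpha|}G_\alpha|_Z$. So $G_\alpha|_Z\in\Gamma_\alpha(m)$.
\end{proof}

\begin{lemma}\label{secondcount}
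For $0\leq m\leq M$ we have
$$\sum_{\alpha\in\cA}\dim\Gamma_\alpha(m)=v(\ell)\big(H_Z(m)+O(q^{n-1/2})\big)\, .$$
\end{lemma}
\begin{proof}
Put $m'=m+c_2\ell$ and $\delta=v(m')-v(m)$. By (\ref{hilbert}) we have $\delta=O(\ell q^{n-1})=O(q^{n-1/2})$. Since $h$ has no zero on $Z$, we have $\dim W(m)=v(m')$ and $\dim W(m)|_Z=H_Z(m')$.

By Lemma \ref{sandwich} the codimension of $\Gamma_\alpha(m)$ in $W(m)|_Z$ is at most the codimension of $\Lambda_\alpha(m)$ in $W(m)$. By Proposition \ref{exponents} the sum of the latter codimensions over $\alpha\in\cA$ is $v(\ell)\,\delta$. Hence
$$0\leq v(\ell)H_Z(m')-\sum_{\alpha\in\cA}\dim\Gamma_\alpha(m)\leq v(\ell)\,\delta\, .$$
Finally $0\leq H_Z(m')-H_Z(m)\leq\delta$.
\end{proof}

Putting the two counts together we obtain Theorem \ref{comparisonintro} and Theorem \ref{mainintro}(i).

\begin{theorem}\label{comparison}
Let $X\subseteq\PP^N_k$ be a variety of dimension $n\geq1$. For all $q$ such that $X$ is defined over $\FF_q$ and for all $m\geq0$ we have
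$$H_q(m)=J_q(m)+O(q^{n-1/2})=q^n\,\Phi(m/q)+O(q^{n-1/2})\, .$$
\end{theorem}
\begin{proof}
For fixed $q$ both functions are bounded, so we may assume that $q$ is large. We have $0\leq H_q(m)-H_Z(m)\leq\#X(\FF_q)-\#Z$. By (\ref{lw}) and Proposition \ref{density} it is therefore enough to compare $H_Z(m)$ with $J_q(m)$. For $m\geq M$ we have
\begin{equation}\label{top}
J_q(m)-H_Z(m)=q^n-\#Z=O(q^{n-1/2})\, .
\end{equation}

For $m\leq M$ put
$$\Delta(m)=\frac1{v(\ell)}\sum_{\alpha\notin\cA}\dim\Gamma_\alpha(m)\, .$$
Equation (\ref{sumgamma}) and Lemmas \ref{firstcount} and \ref{secondcount} give
$$J_q(m)-H_Z(m)=\Delta(m)+O(q^{n-1/2})\, .$$
Taking $m=M$ and using (\ref{top}) we find $\Delta(M)=O(q^{n-1/2})$. Now $S(m)\subseteq S(M)$ implies $\Gamma_\alpha(m)\subseteq\Gamma_\alpha(M)$ for every $\alpha$, and $\cA$ does not depend on $m$. Hence $0\leq\Delta(m)\leq\Delta(M)$, and the theorem follows.
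\end{proof}

\begin{remark}\label{sharp}
For $m\gg0$ the theorem reduces to the Lang-Weil estimate. Let $X$ be the Segre product of an elliptic curve over $\FF_p$ with $\PP^{n-1}$. For $q=p^e$ we have $\#X(\FF_q)-q^n=-2\cos(e\theta)\,q^{n-1/2}+O(q^{n-1})$ with a fixed angle $\theta$, and $\cos(e\theta)$ does not tend to $0$. So the exponent $n-1/2$ is optimal in every dimension.
\end{remark}

\section{The finite field Nullstellensatz}\label{nullsection}

Recall that $a(q)$ is the least $m$ such that a nonzero element of $R_m$ vanishes on $X(\FF_q)$. This is a linear condition defined over $\FF_q$, so it does not matter whether we take forms with coefficients in $\FF_q$ or in $k$.

\begin{theorem}\label{nullstellensatz}
Let $X\subseteq\PP^N_k$ be a variety of dimension $n\geq1$. For all $q$ such that $X$ is defined over $\FF_q$ we have
$$a(q)=\tau(X)\,q+O(q^{1-1/(2n)})\, .$$
\end{theorem}
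\begin{proof}
Write $\tau=\tau(X)$. The elements of $R_m$ which vanish on $X(\FF_q)$ form a space of dimension $v(m)-H_q(m)$. As long as $m/q$ stays bounded, Theorem \ref{comparison} gives
\begin{equation}\label{kernel}
v(m)-H_q(m)=q^n\,\Psi(m/q)+O(q^{n-1/2})\, .
\end{equation}
Since $R$ is a domain, the multiples of one such form of degree $a(q)$ show that
\begin{equation}\label{multiples}
v(m)-H_q(m)\geq v(m-a(q))\geq\frac{(m-a(q))^n}{n!}\qquad\text{for } m\geq a(q)\, .
\end{equation}

If $a(q)\leq\tau q$, we apply both formulas with $m=\lfloor\tau q\rfloor$. Then $\Psi(m/q)=0$, so that $(m-a(q))^n=O(q^{n-1/2})$. This proves the lower bound for $a(q)$.

For the upper bound let $t>\tau$. Then $\Psi(t)>0$, and (\ref{kernel}) gives $a(q)\leq tq$ for $q\gg0$. Dividing (\ref{multiples}) by $q^n$ and passing to the limit we get $\Psi(t+s)\geq s^n/n!$ for all $s\geq0$. By continuity this also holds for $t=\tau$. So for $\tau q\leq m\leq(\tau+1)q$ formula (\ref{kernel}) yields
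$$v(m)-H_q(m)\geq\frac{(m-\tau q)^n}{n!}-O(q^{n-1/2})\, .$$
The right hand side is positive once $m-\tau q$ exceeds a suitable constant multiple of $q^{1-1/(2n)}$.
\end{proof}

\section{Regularity and periodicity}\label{regsection}

The regularity index is sensitive to small sets of points. A single line on $X$ which is defined over $\FF_q$ forces it to be at least $q$. So it cannot be read off from Theorem \ref{comparison} alone, and subvarieties have to be taken into account.

For any subset $Y\subseteq\PP^N(k)$ we write $Y(\FF_q)=Y\cap\PP^N(\FF_q)$. For a finite set $Z$ let $\reg Z$ be the least $m\geq0$ with $H_Z(m)=\#Z$. This equality then holds for all larger $m$, and $\reg Z'\leq\reg Z$ for $Z'\subseteq Z$.

\begin{lemma}\label{reglower}
Let $Y$ be a variety of positive dimension and let $t<\rho(Y)$. Then $\reg Y(\FF_q)>tq$ for all sufficiently large $q$ such that $Y$ is defined over $\FF_q$.
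\end{lemma}
\begin{proof}
We may assume $t\geq 0$. By Theorem \ref{comparison} and (\ref{lw}), the quotient $H_{Y(\FF_q)}(\lfloor tq\rfloor)/\#Y(\FF_q)$ tends to $\Phi_Y(t)<1$.
\end{proof}

The corresponding upper bound holds on an open subset.

\begin{proposition}\label{regupper}
Let $X$ be a variety of dimension $n\geq1$ and let $t>\rho(X)$. There is a dense open subset $U'\subseteq X$ such that $\reg U'(\FF_q)\leq tq$ for all $q\gg0$.
\end{proposition}
\begin{proof}
By Lemma \ref{span} there are a power $q_1>1$ of $p$ and an integer $m_1$ with $J_{q_1}(m_1)=q_1^n$ and $m_1/(q_1-1)<t$. Consider the finite set consisting of the pair $(q_1,m_1)$ and of the pairs $(q',nq')$, where $q'$ is a power of $p$ with $1\leq q'<q_1$. For each pair $(q',m')$ in this set we have $K=K^{q'}V_{m'}$. Since $A$ is a finite $A^{q'}$-module, there is an element $0\neq w\in A$ such that $A'=A[1/w]$ satisfies $A'=(A')^{q'}V_{m'}$ for all these pairs. Put $U'=\operatorname{Spec}A'$.

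For a real number $j\geq0$ let $E_j\subset A'$ be the span of the monomials of degree at most $j$ in $x_1,\ldots,x_N,1/w$. Such a monomial equals $u^{q'}y$, where $u\in E_{j/q'}$ and $y$ is one of the finitely many monomials with all exponents less than $q'$. Choose $b$ such that $y\in E_b^{q'}V_{m'}$ for all these $y$ and all our pairs. Then for every $j$
\begin{equation}\label{step}
E_j\subseteq E_{j/q'+b}^{\,q'}\,V_{m'}\, .
\end{equation}

Write $q=q'q_1^r$ with $1\leq q'<q_1$. We apply (\ref{step}) once with $(q',nq')$ and then $r$ times with $(q_1,m_1)$, each time to the factor $E_j$ obtained in the previous step. The result is
$$V_{Nq}\subseteq E_{Nq}\subseteq E_{N+3b}^{\,q}\,V_m\, ,\qquad m=nq'+q'm_1\frac{q_1^r-1}{q_1-1}\leq nq_1+\frac{m_1}{q_1-1}\,q\, .$$
Choose integers $b',b''$, independent of $q$, with $w^{b'}E_{N+3b}\subseteq V_{b''}$. Then
$$w^{b'q}\,V_{Nq}\subseteq V_{b''}^q\,V_m\, .$$

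We restrict this inclusion to $Z=U'(\FF_q)$. The left hand side gives all functions on $Z$, because $V_{Nq}$ does and $w$ has no zero there. On $\FF_q^N$ the $q$-th power of a polynomial agrees with the polynomial obtained by raising only its coefficients to the $q$-th power. So the right hand side restricts into $V_{m+b''}|_Z$. Hence $\reg Z\leq m+b''$, which is at most $tq$ for $q\gg0$.
\end{proof}

\begin{lemma}\label{split}
Let $Z\subset\PP^N(k)$ be finite and let $g$ be a form. Let $Z_0$ be the set of zeros of $g$ in $Z$ and let $Z_1=Z\setminus Z_0$. Then
$$\reg Z\leq\max\{\reg Z_0,\ \reg Z_1+\deg g\}\, .$$
\end{lemma}
\begin{proof}
In this degree we can first interpolate given values on $Z_0$, and then correct the values on $Z_1$ by adding a multiple of $g$.
\end{proof}

The next theorem contains Theorem \ref{mainintro}(iii). The supremum of the empty set is understood to be $0$.

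\begin{theorem}\label{regularity}
Let $X\subseteq\PP^N_k$ be a closed subset. Let $\rho_q$ be the supremum of $\rho(Y)$ over all varieties $Y\subseteq X$ of positive dimension which are defined over $\FF_q$. Then
$$\reg X(\FF_q)=\rho_q\,q+o(q)\, ,$$
and the function $e\mapsto\rho_{p^e}$ is a uniform limit of periodic functions.
\end{theorem}
\begin{proof}
Fix $\varepsilon>0$. For a finite set $\cY$ of varieties of positive dimension let $\sigma_q(\cY)$ be the supremum of $\rho(Y)$ over those $Y\in\cY$ which are defined over $\FF_q$. We claim that there is such a finite set $\cY$ of subvarieties of $X$ with
\begin{equation}\label{claim}
\reg X(\FF_q)\leq(\sigma_q(\cY)+\varepsilon)\,q\qquad\text{for } q\gg0\, .
\end{equation}

We use Noetherian induction on $X$. If $X$ is finite, we take $\cY=\emptyset$. Otherwise let $Y$ be an irreducible component of positive dimension. Let $U'\subseteq Y$ be given by Proposition \ref{regupper} for $t=\rho(Y)+\varepsilon/2$. Choose a form $g$ which does not vanish identically on $Y$, but which vanishes on $Y\setminus U'$, on the other components of $X$, and on the finitely many Galois conjugates of $Y$ over $\FF_p$ different from $Y$.

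Let $Z_1$ be the set of points in $X(\FF_q)$ where $g\neq0$. Then $Z_1\subseteq U'(\FF_q)$, so that $\reg Z_1\leq(\rho(Y)+\varepsilon/2)q$ for $q\gg0$. If $Y$ is not defined over $\FF_q$, then $Z_1$ is empty, because every point of $Y(\FF_q)$ also lies on the image of $Y$ under the $q$-th power map. Now apply the induction hypothesis to the zero set of $g$ in $X$, and add $Y$ to the resulting finite set. Lemma \ref{split} gives (\ref{claim}).

Write $\sigma_q=\sigma_q(\cY)$. Lemma \ref{reglower}, applied to the finitely many members of $\cY$, shows that
\begin{equation}\label{claimlower}
\reg X(\FF_q)\geq(\sigma_q-\varepsilon)\,q\qquad\text{for } q\gg0\, .
\end{equation}
The function $e\mapsto\sigma_{p^e}$ is periodic, say with period $P$. Let $q>1$ be arbitrary and let $Y\subseteq X$ be any variety of positive dimension defined over $\FF_q$. For $Q=q^{1+jP}$ we have $\sigma_Q=\sigma_q$, and $Y$ is defined over $\FF_Q$. We let $j\to\infty$ and compare Lemma \ref{reglower} for $Y$ with (\ref{claim}). This gives $\rho(Y)\leq\sigma_q+\varepsilon$. Hence
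$$\sigma_q\leq\rho_q\leq\sigma_q+\varepsilon\qquad\text{for all } q>1\, .$$
Since $\varepsilon$ was arbitrary, this proves the second assertion. Together with (\ref{claim}) and (\ref{claimlower}) it also proves the first.
\end{proof}

\begin{remark}\label{oscillate}
The quotient $\reg X(\FF_q)/q$ need not converge, even for a smooth surface over $\FF_p$. Blow up $\PP^2$ in two conjugate points of $\PP^2(\FF_{p^2})\setminus\PP^2(\FF_p)$, and embed the resulting surface $X$ by the sextics through these points. The exceptional curves become lines. For $q=p^e$ with $e$ even they are defined over $\FF_q$, so $\reg X(\FF_q)\geq q$.

For $e$ odd we have $X(\FF_q)=\PP^2(\FF_q)$. Every rational point $z$ is separated from the others by a plane form $f$ of degree $2q-1$. For $z=(1:0:0)$ one can take $y_0(y_0^{q-1}-y_1^{q-1})(y_0^{q-1}-y_2^{q-1})$. Let $c$ be a conic through the two blown up points with $c(z)\neq0$. Then $R_m$ contains the product of $c^m$ with any plane form of degree $4m$. It follows that $\reg X(\FF_q)\leq\lceil(2q-1)/4\rceil$.
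\end{remark}

\section{Scrolls over curves}\label{scrollsection}

Let $C$ be a smooth projective curve over $k$ and let $\cE$ be a locally free sheaf of rank $n$ on $C$. Let $X=\PP(\cE)$ be embedded in $\PP^N$ in such a way that $\cO_X(1)$ is the tautological quotient. The fibers of $X\to C$ are linear subspaces, and $R_m=H^0(C,S^m\cE)$ for $m\gg0$.

Here $\Phi$ can be computed by counting sections in terms of strong Harder-Narasimhan slopes, as is done for Hilbert-Kunz functions in \cite{brenner}. A locally free sheaf is strongly semistable if all its Frobenius pull-backs are semistable. By a theorem of Langer \cite[Theorem 2.7]{langer}, the quotients in the Harder-Narasimhan filtration of $F^{e*}\cE$ are strongly semistable for $e\gg0$. Divide their slopes by $p^e$ and repeat each of them as often as the rank indicates. This gives rational numbers
$$\mu_1\geq\ldots\geq\mu_n$$
which do not depend on $e\gg0$. Their sum is $\deg\cE=d$. For $a\in\NN^n$ we write $\langle a,\mu\rangle=\sum a_i\mu_i$.

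\begin{lemma}\label{sections}
We have $\mu_n\geq1$. Uniformly in $y\in C(k)$, $j\geq0$ and $m\geq1$,
$$h^0(C,(S^m\cE)(-jy))=\sum_{|a|=m}\max\{\langle a,\mu\rangle-j,\,0\}+O(m^{n-1})\, .$$
\end{lemma}
\begin{proof}
Over $k$ every strongly semistable sheaf of degree $0$ becomes trivial on a finite cover of the curve, by Lange and Stuhler \cite{langestuhler}. Strong semistability is preserved by finite pull-backs, and on a suitable cover all slopes are integers. So on some finite cover each quotient of the strong Harder-Narasimhan filtration is a direct sum of copies of one invertible sheaf. After a further Frobenius pull-back the differences of their degrees exceed the degree of the canonical sheaf, and the filtration splits. Thus there is a finite morphism $\pi:C'\to C$ of smooth projective curves with
$$\pi^*\cE\cong\cL_1\oplus\ldots\oplus\cL_n\, ,\qquad\deg\cL_i=\mu_i\deg\pi\, .$$

The quotient $\cL_n$ defines a morphism $C'\to X$ over $C$. Choose a hyperplane which contains a fiber of $X\to C$ but not the image of $C'$. Pulling it back to $C'$ gives $\deg\cL_n\geq\deg\pi$, that is, $\mu_n\geq1$.

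For a suitable effective divisor $D$ on $C$ we have inclusions
$$\cO_C(-D)^{\oplus\deg\pi}\subseteq\pi_*\cO_{C'}\subseteq\cO_C(D)^{\oplus\deg\pi}\, .$$
Hence $h^0(C',\pi^*\cG)=\deg\pi\cdot h^0(C,\cG)+O(\rk\cG)$ for all locally free sheaves $\cG$ on $C$. For $\cG=(S^m\cE)(-jy)$ the pull-back is a direct sum of invertible sheaves of degrees $(\langle a,\mu\rangle-j)\deg\pi$, $|a|=m$. An invertible sheaf $\cL$ on $C'$ has $h^0(\cL)=\max\{\deg\cL,0\}+O(1)$, and the formula follows.
\end{proof}

\begin{theorem}\label{scroll}
Let $X=\PP(\cE)$ be a scroll as above. Then
$$\Phi(t)=\int\min\Big\{1,\ t\mu_1-\sum_{i=2}^n(\mu_1-\mu_i)u_i\Big\}\,du_2\cdots du_n\, ,$$
where the integral is taken over all $u\in[0,1]^{n-1}$ with $u_2+\ldots+u_n\leq t$. In particular $\tau(X)=1/\mu_1$, and
$$a(q)=q/\mu_1+O(q^{1-1/(2n)})\, .$$
\end{theorem}
\begin{proof}
Let $t>0$, $m=\lfloor tq\rfloor$ and $q\gg0$. Let $x\in X(k)$ lie over $y\in C(k)$. The map of Lemma \ref{jets} factors as
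$$R_m\longrightarrow S^m\cE\otimes\cO_{C,y}/\fom_y^q\longrightarrow\cO_{X,x}/\fom_x^{[q]}\, .$$
By Lemma \ref{sections} the first map has rank
\begin{equation}\label{scrollrank}
\sum_{|a|=m}\min\{q,\langle a,\mu\rangle\}+O(q^{n-1})\, .
\end{equation}
In local coordinates the second map sends the polynomials of degree at most $m$ in $w_2,\ldots,w_n$ over $k[z]/(z^q)$ to their classes in $k[z,w_2,\ldots,w_n]/(z^q,w_2^q,\ldots,w_n^q)$.

If $t<1$, then the second map is injective. So $J_q(m)$ is given by (\ref{scrollrank}), and dividing by $q^n$ we obtain a Riemann sum for the integral.

If $t\geq1$, then $\langle a,\mu\rangle\geq m\geq q$ for all $a$, since $\mu_n\geq1$. So the cokernel of the first map has dimension $O(q^{n-1})$, and
$$J_q(m)=q\cdot\#\{b\in\{0,\ldots,q-1\}^{n-1}:|b|\leq m\}+O(q^{n-1})\, .$$
This agrees with the formula, because the integrand is now identically $1$.

Finally, the integral of the linear function $t\mu_1-\sum(\mu_1-\mu_i)u_i$ over the whole simplex $u_i\geq0$, $\sum u_i\leq t$, equals $dt^n/n!$. Its maximum there is $t\mu_1$, and $1/\mu_1\leq1$. So $\Phi(t)=dt^n/n!$ holds exactly for $t\leq1/\mu_1$. The formula for $a(q)$ follows from Theorem \ref{nullstellensatz}.
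\end{proof}

\begin{remark}
Curves ($n=1$) and rational normal scrolls ($C=\PP^1$) are among the varieties considered in \cite{ballicocossidente}. Our results are asymptotic and do not replace exact statements for a given small field. They also say nothing about the minimum distance of the codes. We do not know whether the error term in Theorem \ref{nullstellensatz} can be improved to $O(q^{1/2})$ for $n\geq2$, or whether the function $e\mapsto\rho_{p^e}$ in Theorem \ref{regularity} is always periodic.
\end{remark}

\end{document}
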